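\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{{\rm i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathscr{H}}
\newcommand{\An}{\mathscr{A}}
\newcommand{\GG}{\mathscr{G}}
\newcommand{\term}[1]{\underline{\bf #1}}
\newcommand{\sgn}{{\rm sgn}}

\begin{document}

\title[Irreducibility and Zariski density in quantum Teichm\"uller theory]{Irreducibility and Zariski density of the quantum Teichm\"uller representations on analytic vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Teichm\"uller space of a punctured surface carries a projective unitary representation of the mapping class group, and H.~K.~Kim asked whether it is irreducible. We prove that it is irreducible on its dense invariant space of analytic vectors, in the strong sense of Burnside's theorem: the matrix coefficients satisfy no non-trivial linear relation. This holds for every punctured surface, every Planck constant and all boundary lengths. Apart from one possible exception, a single value of the parameters for the once-punctured torus, the matrix coefficients satisfy no non-trivial homogeneous polynomial relation either. Thus the representation is Zariski dense, and all its Schur functors are irreducible. Both statements hold for every subgroup of finite index. The proof shows that, on analytic vectors, the integer powers of a Dehn twist determine its real powers. A scattering argument then shows that, with the same possible exception, the real powers generate a dense subgroup of the projective unitary group of the Hilbert space.
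\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g$ with $n\ge1$ points removed, such that $d:=3g-3+n\ge1$. Let $\Gamma$ be the group of mapping classes that fix each puncture. The quantum Teichm\"uller theory of Chekhov--Fock \cite{CF}, Kashaev \cite{Ka98} and Fock--Goncharov \cite{FG09} replaces the coordinates of Teichm\"uller space by self-adjoint operators, and the flips of ideal triangulations by unitary operators. Kim \cite{Kim} made the version with fixed boundary lengths explicit. For each $\hbar>0$ and $\lambda\in\R^n$ one gets a Hilbert space $\HH\cong L^2(\R^d)$, irreducible under the shear coordinate operators, and a projective representation
$$\pi:\Gamma\to{\rm U}(\HH).$$
The last section of \cite{Kim} asks whether $\pi$ is irreducible under the group alone.

For the finite-dimensional Witten--Reshetikhin--Turaev representations, such questions have a well developed theory. Roberts \cite{Ro} proved irreducibility at prime levels. Freedman--Larsen--Wang \cite{FLW} and Larsen--Wang \cite{LW} proved the much stronger property of density; see \cite{DGS} for recent work. On the Teichm\"uller side, much is known about cutting and gluing \cite{Te,SS} and about the parallel Liouville theory \cite{BGKRX}. Fock and Goncharov \cite{FG09} proved an irreducibility statement for the quantum \emph{algebra} of the symplectic double. We know of no earlier irreducibility or density theorem for the \emph{group}.

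The argument of Roberts starts from the fact that the eigenvalues of a Dehn twist distinguish the colors of a curve. Its analog fails here. By Kashaev \cite{Ka00}, the twist along a suitable curve acts as $e^{2\pi\ii{\bf P}^2}$, where $4\pi\sqrt\hbar\,{\bf P}$ is the quantized geodesic length and has spectrum $[0,\infty)$. So the twist only sees ${\bf P}^2$ modulo $1$. Our first observation is that no information is lost on the space $\An\subset\HH$ of \emph{analytic vectors} of the shear coordinate operators. For these vectors the spectral density of ${\bf P}^2$ is analytic and lives on a half-line, so it can be recovered from its periodization. This is in the spirit of Carlson's theorem. It lets us pass from the Dehn twists to their real powers $e^{2\pi\ii t{\bf P}^2}$, the \emph{twist flows}, much as Goldman \cite{Go} does in the classical ergodic theory of character varieties. The space $\An$ is dense and invariant, and it contains every vector lying in the domains of all the quantized geodesic traces (Prop.\ref{prop:lengths}).

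The second step determines the group generated by the twist flows. A twist flow carries every state to infinity. There the flips become metaplectic operators, and the length operators become linear, with the differentials of Thurston's intersection numbers as coefficients; compare Chekhov--Penner \cite{CP}. This already gives irreducibility. By comparing the two time directions we then find a scattering operator in the closure of the group. A zero of this operator, coming from the quantum dilogarithm, shows that it is not Gaussian. We deduce density, following the principle of Lloyd--Braunstein \cite{LB} that Gaussian operations and one non-linear operation are universal.

Fix an essential simple closed curve $\alpha$ that is either non-separating or has a puncture on each side; every $S$ has one. We call the data $(S,\hbar,\lambda)$ \term{exceptional} if $S$ is the once-punctured torus, $\hbar=1$ and $\lambda=0$.

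\begin{theorem}[summary of the results]\label{thm:main}
Let $\Lambda\subset\Gamma$ be a subgroup containing a non-zero power of the Dehn twist along each curve of the orbit $\Gamma\alpha$, for example any subgroup of finite index. For a finite-dimensional subspace $E\subset\An$, let $\pi_E(\phi)\in{\rm End}(E)$ be the orthogonal compression of $\pi(\phi)$ to $E$.
\begin{enumerate}
\item[\rm(1)] (the irreducibility) For every $E$, the operators $\pi_E(\phi)$, $\phi\in\Lambda$, span ${\rm End}(E)$. Hence a non-zero $\Lambda$-invariant subspace of $\An$ has zero orthogonal complement in $\An$. Also, a linear map $\An\to\An$ that commutes with $\Lambda$ and has an adjoint $\An\to\An$ is a scalar.
\item[\rm(2)] (the Zariski density) If the data are not exceptional, then no non-zero homogeneous polynomial on ${\rm End}(E)$ vanishes at all $\pi_E(\phi)$, $\phi\in\Lambda$. Hence, in every Schur functor of $\An$, a non-zero $\Lambda$-invariant subspace has zero orthogonal complement.
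\item[\rm(3)] (the twist flows) The twist flows along the curves of $\Gamma\alpha$ act irreducibly on the Hilbert space $\HH$. If the data are not exceptional, they generate, together with the scalars, a strongly dense subgroup of ${\rm U}(\HH)$.
\end{enumerate}
\end{theorem}

We do not claim that $\Gamma$ acts irreducibly on the completion $\HH$. Part (1) says that a closed invariant subspace and its orthogonal complement cannot both contain non-zero analytic vectors. The distinction is familiar: a discrete series representation of ${\rm SL}_2(\R)$ is reducible, as a Hilbert space, when restricted to a lattice.

\section{The representations and their analytic vectors}

\subsection{The shear coordinate operators and the flip operators}

Put $b=\sqrt\hbar$ and $Q=b+b^{-1}$. Faddeev's quantum dilogarithm is the meromorphic continuation of
$$\Phi_b(z)=\exp\Big(\frac14\int_{\R+\ii0}\frac{e^{-2\ii zx}}{\sinh(bx)\sinh(x/b)}\frac{dx}{x}\Big),$$
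which is $\Phi^\hbar(2\pi bz)^{-1}$ in the notation of \cite{Kim}. As $\Phi_b=\Phi_{1/b}$, we assume $b\le1$. We use the following standard properties (see \cite{Ka00}). The function has modulus $1$ on $\R$. Its poles are at $\ii(Q/2+mb+m'/b)$ for integers $m,m'\ge0$, and its zeros are at the opposite points. Moreover
\begin{equation}\label{eq:Phi}
\Phi_b(z)\Phi_b(-z)=\Phi_b(0)^2e^{\pi\ii z^2},\qquad \Phi_b(z)=1+O(e^{c\,{\rm Re}\,z})\ \text{ as }{\rm Re}\,z\to-\infty,
\end{equation}
for some $c>0$, uniformly in horizontal strips. In particular, with $[x]_+=\max(x,0)$,
\begin{equation}\label{eq:Phibound}
|\Phi_b(x+\ii y)|^{\pm1}\le Ce^{2\pi[x]_+|y|}\qquad(|y|\le Q/4).
\end{equation}

Let $T$ be an ideal triangulation. Let $a_{ef}$ count the corners with the edge $e$ on the left and the edge $f$ on the right, and put $\varepsilon_{ef}=a_{ef}-a_{fe}$. Let $m^e_o$ count the ends of $e$ at the puncture $o$. The Hilbert space $\HH_T$ of \cite{Kim} carries the irreducible Weyl system of self-adjoint operators $\xi_e$, $e\in T$, with
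$$[\xi_e,\xi_f]=\tfrac{\ii}{2\pi}\varepsilon_{ef},\qquad \textstyle\sum_e m_o^e\,\xi_e=\lambda_o .$$
Here we have divided the shear coordinates and $\lambda$ by $2\pi b$. Put
$$M_T=\{u\in\R^T:\textstyle\sum_em^e_ou_e=0\text{ for all }o\},\qquad\dim M_T=2d.$$

\begin{definition}
An \term{affine operator} is an operator $y=c+\sum c_e\xi_e$ with real coefficients. Its linear part is the form $\bar y(u)=\sum c_eu_e$ on $M_T$. We write $[y,z]=\frac{\ii}{2\pi}\{y,z\}$; this bracket is a symplectic form on $M_T^*$. A unitary ${\bf Y}:\HH_{T'}\to\HH_T$ is \term{metaplectic} if it conjugates affine operators to affine operators. Its linear part $Y:M_{T'}\to M_T$ is defined by $\overline{{\bf Y}^{-1}y{\bf Y}}=\bar y\circ Y$.
\end{definition}

The symbol $\doteq$ denotes equality up to a phase. If $T'$ is the flip of $T$ at the edge $k$, the flip operator is
\begin{equation}\label{eq:K}
{\bf K}\doteq\Phi_b(\xi_k)^{-1}{\bf K}':\HH_{T'}\to\HH_T,
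\end{equation}
where ${\bf K}'$ is metaplectic and conjugates $\xi'_k$ to $-\xi_k$, and $\xi'_e$ to $\xi_e+a_{ek}\xi_k$ for $e\ne k$. Up to a phase, the product of these operators along a sequence of flips depends only on its two ends; this is the main theorem of \cite{Kim}. Fix $T$ and put $\HH=\HH_T$. Then $\pi(\phi)$ is the metaplectic identification $\HH_T\to\HH_{\phi T}$ taking $\xi_e$ to $\xi_{\phi e}$, followed by such a product $\HH_{\phi T}\to\HH_T$.

\begin{remark}
Only flips without self-folded triangles are written out in \cite{Kim}. For these, $a_{ek}=[\varepsilon_{ek}]_+$, and eq.\eqref{eq:K} is the usual extension to all flips \cite{CF,BL}. If one adds to the coordinate of each folded edge that of its enclosing loop, every flip becomes a mutation of the exchange matrix of \cite{FST}. The relations among flips are generated by squares and pentagons \cite[Thm.3.10]{FST}, so the verification in \cite{Kim} applies unchanged.
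\end{remark}

\subsection{The analytic vectors}

For $u\in M_T$, let ${\bf E}_u$ be the Weyl operator with ${\bf E}_u^{-1}y{\bf E}_u=y+\bar y(u)$ for all affine $y$.

\begin{definition}
A vector $v\in\HH_T$ is \term{analytic} if $u\mapsto{\bf E}_uv$ is real analytic. The space of these vectors is denoted by $\An_T$, and $\An=\An_T$ for the fixed $T$.
\end{definition}

In any Schr\"odinger model $L^2(\R^d)$ this is the Gelfand--Shilov space $\An(\R^d)$. It consists of the functions that, for some $\epsilon>0$, are holomorphic on the tube $|{\rm Im}\,z|<\epsilon$ and satisfy
\begin{equation}\label{eq:tube}
|v(z)|\le Ce^{-\epsilon(|z_1|+\dots+|z_d|)}.
\end{equation}
Metaplectic operators preserve analytic vectors, by definition. So does $\Phi_b(\xi_k)^{\pm1}$: take a model in which $\xi_k$ is a coordinate, and use eq.\eqref{eq:Phibound} on a thinner tube. Hence $\An$ is $\Gamma$-invariant and does not depend on the triangulation.

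\subsection{The measured laminations}

We use the following classical facts \cite{FLP,PH,FG07}. Let $M$ be the space of compactly supported measured laminations on $S$, and $I(\cdot,\cdot)$ the intersection number.
\begin{itemize}
\item[(L1)] Shear coordinates identify $M$ with $M_T$, and simple closed curves have integer coordinates. Under a flip,
\begin{equation}\label{eq:trop}
u'_k=-u_k,\qquad u'_e=u_e+a_{ek}u_k-\varepsilon_{ek}[u_k]_+\quad(e\neq k).
\end{equation}
\item[(L2)] $I$ is continuous and homogeneous. For a curve $\beta$, the function $I(\beta,\cdot)$ is piecewise linear, and is twice the tropicalization of the trace of $\beta$. Finitely many such functions separate the points of $M$.
\item[(L3)] The positive multiples of the curves in any one $\Gamma$-orbit are dense in $M$. The Dehn twist $t_\beta$ satisfies $t_\beta^m(u)/m\to I(\beta,u)\beta$ as $m\to\infty$.
\end{itemize}

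\section{The Dehn twist and its real powers}

\subsection{The diagonalization of a Dehn twist}

By the assumption on $\alpha$, there is a triangulation $T$ in which $\alpha$ is the core of an annulus made of two triangles glued along two edges. The two boundary edges of the annulus may coincide. We fix this $T$ from now on, and label the two inner edges $1,2$ so that $\varepsilon_{12}=2$. Put
$$q=\tfrac12(\xi_1+\xi_2),\qquad p=\tfrac12(\xi_2-\xi_1),\qquad\{q,p\}=1.$$
Then $\HH=L^2(\R,dq)\otimes\HH'$ with $p=\frac1{2\pi\ii}\partial_q$. We call an affine operator \term{transverse} if it commutes with $q$ and $p$. The transverse operators act irreducibly on $\HH'=L^2(\R^{d-1})$.

The curve $\alpha$ has coordinates $u_1=1$, $u_2=-1$, and $u_e=0$ otherwise. Also $\varepsilon_{1e}+\varepsilon_{2e}=0$ for $e\ne1,2$, and the classical trace of $\alpha$ is $2\cosh(2\pi bq)+e^{2\pi bp}$. Therefore
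\begin{equation}\label{eq:alpha}
\{q,y\}=-\bar y(\alpha)\ \text{ for all affine }y,\qquad I(\alpha,u)=2\max(|\bar q(u)|,\bar p(u)).
\end{equation}

Choose the direction of $t_\alpha$ so that $t_\alpha T$ is the flip of $T$ at the edge $1$. It sends the edge $1$ to $2$, and $2$ to the new edge. By eqs.\eqref{eq:Phi} and \eqref{eq:K}, $\pi(t_\alpha)\doteq\Phi_b(-\xi_1){\bf Y}$. Here ${\bf Y}$ is metaplectic, sends $\xi_1\mapsto\xi_2+2\xi_1$ and $\xi_2\mapsto-\xi_1$, and changes each other $\xi_e$ by a multiple of $\xi_1$. So ${\bf Y}$ fixes $q$ and the transverse operators, and sends $p\mapsto p-2q$. Thus ${\bf Y}\doteq e^{2\pi\ii q^2}$, and
$$\pi(t_\alpha)\doteq{\bf D}\otimes1,\qquad{\bf D}=e^{\pi\ii q^2}\Phi_b(p)\,e^{\pi\ii q^2}.$$

Let $G(z)=\Phi_b(0)^{-1}e^{-\pi\ii w^2/2}\Phi_b(w)$ with $w=\ii Q/2-z$; this is the double sine function at $-\ii z$. Its poles are at $-\ii(mb+m'/b)$, and its residue at $0$ is $\ii/2\pi$. It satisfies $\overline{G(z)}=G(-\bar z)$ and $G(z)G(-z)=(4\sinh\pi bz\,\sinh\pi z/b)^{-1}$. Let $\nu(s)$ be the square root of $4\sinh(2\pi bs)\sinh(2\pi s/b)$ that is odd, holomorphic near $\R$, and positive for $s>0$. Put
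$$k(s,q)=\nu(s)G(q+s)G(q-s),\qquad\sigma(s)=\nu(s)G(2s).$$
The function $\sigma$ is holomorphic near $\R$ and has modulus $1$ on $\R$. By eq.\eqref{eq:Phi},
\begin{equation}\label{eq:sigma}
\sigma(\pm s)={\rm const}\cdot e^{\mp2\pi\ii s^2}\big(1+O(e^{-c\,{\rm Re}\,s})\big)\quad\text{as }{\rm Re}\,s\to+\infty\text{ in a strip}.
\end{equation}

\begin{proposition}[the spectrum of the twist; Kashaev {\cite[Thm.1]{Ka00}, \cite{Ka01}}, Takhtajan--Faddeev {\cite[Thm.1]{TF}}]\label{prop:W}
For $v\in\An(\R)$ and small $\eta>0$, put
$$({\bf W}v)(s)=\int_{\R+\ii\eta}k(s,q)v(q)\,dq.$$
Then ${\bf W}$ extends to a unitary $L^2(\R)\to L^2(\R_{>0},ds)$. It conjugates ${\bf D}$ to $e^{2\pi\ii s^2}$, and the self-adjoint operator $2\cosh(2\pi bq)+e^{2\pi bp}$ to $2\cosh(2\pi bs)$.
\end{proposition}

We let ${\bf W}$ act on the first factor of $\HH$.

\begin{definition}
Put ${\bf P}={\bf W}^{-1}s{\bf W}$ and ${\bf U}_t=e^{2\pi\ii t{\bf P}^2}$. For $\phi\in\Gamma$, put ${\bf P}_\phi=\pi(\phi){\bf P}\pi(\phi)^{-1}$. The \term{twist flows} are the groups ${\bf U}^\phi_t=e^{2\pi\ii t{\bf P}_\phi^2}$, $t\in\R$. Thus ${\bf U}^\phi_1\doteq\pi(t_{\phi\alpha})$.
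\end{definition}

\subsection{The spectral transform of an analytic vector}

Define $({\bf J}v)(s)=\sigma(s)v(s)-\sigma(-s)v(-s)$ for $s>0$. Note that ${\bf J}f(|q|)=f(s){\bf J}$ for bounded $f$.

\begin{lemma}[the contour shift]\label{lem:shift}
One has:
\begin{enumerate}
\item[\rm(1)] ${\bf W}$ maps $\An$ onto the space of the restrictions to $s>0$ of the functions in $\An(\R^d)$ that are odd in the first variable $s$. Hence the twist flows preserve $\An$.
\item[\rm(2)] $\|({\bf W}-{\bf J})\,1_{(-\infty,-N]}(p)\|\to0$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

{\it Proof.} By eq.\eqref{eq:Phi}, $|G(x+\ii y)|\le Ce^{-\pi|x|(Q/2-y)}$ in a strip around $\R$, away from $0$. Also $|\nu(s)|\le Ce^{\pi Q|{\rm Re}\,s|}$. Write $q=q_1+\ii q_2$ and $s=s_1+\ii s_2$. Let $\mu_+$ and $\mu_-$ be the larger and the smaller of $|q_1|$ and $|s_1|$. For $|q_2|,|s_2|\le\eta$ and $|q\pm s|\ge\eta/2$ we get
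\begin{equation}\label{eq:kernel}
|k(s,q)|\le C\exp\big(-\pi Q[\,|q_1|-|s_1|\,]_++2\pi q_2\,\mu_++2\pi|s_2|\,\mu_-\big).
\end{equation}
Let $v\in\An(\R)$. Moving the contour across the poles $q=\pm s$ gives
\begin{equation}\label{eq:shift}
({\bf W}v)(s)=\sigma(s)v(s)-\sigma(-s)v(-s)+\int_{\R-\ii\eta}k(s,q)v(q)\,dq .
\end{equation}
For $|s_2|\le\eta/2$, the kernel of the last integral is holomorphic in $s$ and at most $Ce^{-\pi\eta\mu_+}$. Also $|\sigma(s)|\le Ce^{4\pi|s_1s_2|}$. So for small $\eta$, the right-hand side is an odd element of $\An(\R)$.

Conversely, let $f\in\An(\R)$ be odd. Put $h(q)=\frac12\int_\R k(s,-q)f(s)\,ds$ for $-\eta/2<q_2<0$. Moving the contour across $s=-q$ gives
$$h(q)=\tfrac12\sigma(-q)f(-q)+\tfrac12\int_{\R+\ii\eta}k(s,-q)f(s)\,ds.$$
This is holomorphic for $|q_2|<\eta/2$. If $|f(s)|\le Ce^{-\epsilon|s|}$, then by eq.\eqref{eq:kernel} the integrand is at most $C\exp(-(\min(\epsilon,\pi Q)-3\pi\eta)\mu_+)$. So $h\in\An(\R)$ for small $\eta$. Since $\overline{k(s,\bar q)}=k(s,-q)$ for real $s$, we have $h={\bf W}^*f$.

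These estimates are linear in the constant $C$ of eq.\eqref{eq:tube}, so they hold with the other $d-1$ variables as parameters. Finally, multiplication by $e^{2\pi\ii ts^2}$ preserves the odd elements of $\An(\R^d)$. This proves (1).

Fix $\eta$. Eq.\eqref{eq:shift} reads ${\bf W}-{\bf J}={\bf R}\,e^{2\pi\eta p}$, where ${\bf R}$ has a square-integrable kernel on the first factor. This holds on the Hermite functions, which span a core for $e^{2\pi\eta p}$, and hence on the whole domain of $e^{2\pi\eta p}$. Part (2) follows. \qed

\subsection{From the integer powers to the real powers}

Let $\mathscr C$ be the space of the functions $F(t)=\int_0^\infty e^{2\pi\ii ts^2}\omega(s)\,ds$ with $\omega\in\An(\R)$. For $v,w\in\An$, the function $\langle{\bf U}^\phi_tv,w\rangle$ belongs to $\mathscr C$. Indeed, we may take $\phi=1$ by the invariance of $\An$. Then $\omega(s)=\langle{\bf W}v(s,\cdot),{\bf W}w(\bar s,\cdot)\rangle_{\HH'}$ lies in $\An(\R)$ by Lem.\ref{lem:shift}.

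\begin{lemma}[the uniqueness from integer times]\label{lem:carlson}
The space $\mathscr C$ is closed under products. If $F\in\mathscr C$ vanishes on $N\mathbb Z$ for some $N\ge1$, then $F=0$.
\end{lemma}

{\it Proof.} In polar coordinates, a product of two such functions has the density
$$\omega(s)=s\int_0^{\pi/2}\omega_1(s\cos x)\,\omega_2(s\sin x)\,dx,$$
which lies in $\An(\R)$.

For the second claim, rescale so that $N=1$. Put $h(x)=\omega(\sqrt x)/(2\sqrt x)$. For small $\epsilon$, the function $h$ is holomorphic on $\{{\rm Re}\,x>0,\ |{\rm Im}\sqrt x|<\epsilon\}$, and $x\mapsto x+1$ maps this domain into itself. By the decay of $\omega$, the series $H(x)=\sum_{m\ge0}h(x+m)$ converges locally uniformly there. It is integrable on $(0,1)$, and $F(t)=\int_0^1e^{2\pi\ii tx}H(x)\,dx$ for $t\in\mathbb Z$. So $H=0$ on $(0,1)$, and by analyticity on $(0,\infty)$. Hence $h(x)=H(x)-H(x+1)=0$. \qed

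\section{The length operators at infinity}

\subsection{The escaping families}

We consider bounded families of vectors $v_t$ as $t\to+\infty$, and write $v_t\approx w_t$ if $\|v_t-w_t\|\to0$. The symbol $f_t$ always denotes a family of Borel functions with $|f_t|\le1$.

\begin{definition}
The family $v_t$ \term{escapes along} $u\in M$ if $1_{(-\infty,N]}(y)\,v_t\to0$ for every $N$ and every affine $y$ with $\bar y(u)>0$.
\end{definition}

This property is stable under $\approx$ and under multiplication by phases. If $v_t$ escapes along $u$ and ${\bf Y}$ is metaplectic, then ${\bf Y}v_t$ escapes along $Yu$. Let $\HH_\pm\subset\HH$ be the subspaces on which $\pm q>0$. The \term{standard families} are
$$e^{-2\pi\ii tq}v\quad(v\in\HH),\qquad\qquad e^{-2\pi\ii\rho tq^2}v\quad(\rho\ne0,\ v\in\HH_{\sgn\rho}).$$
They escape along $\alpha$. Indeed, by eq.\eqref{eq:alpha}, the distribution of $y$ in these states is the distribution of $y+t\bar y(\alpha)$, respectively of $y+2\rho t\bar y(\alpha)q$, in the state $v$. After division by $t$, these operators converge in the strong resolvent sense. If $\bar y(\alpha)>0$, the limiting distribution lives on $(0,\infty)$. Note also that a unitary operator commuting with $q$ maps standard families to standard families.

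\begin{lemma}[the flips at infinity]\label{lem:flip}
Suppose $v_t$ escapes along $u$, and $z$ is affine. Then $\Phi_b(z)v_t\approx v_t$ if $\bar z(u)<0$, and $\Phi_b(z)v_t\approx\Phi_b(0)^2e^{\pi\ii z^2}v_t$ if $\bar z(u)>0$. In particular, a flip operator at an edge with $u_k\neq0$ acts on $v_t$, up to $\approx$, as a metaplectic operator. This operator depends only on the sign of $u_k$, and its linear part is the corresponding branch of the coordinate change \eqref{eq:trop}.
\end{lemma}

{\it Proof.} The first claim is eq.\eqref{eq:Phi} and the functional calculus. For the second, use eq.\eqref{eq:K} and $e^{-\pi\ii\xi_k^2}\xi_ee^{\pi\ii\xi_k^2}=\xi_e-\varepsilon_{ek}\xi_k$. \qed

\medskip
The operator ${\bf J}$ restricts to unitaries ${\bf J}_\pm:\HH_\pm\to L^2(\R_{>0})\otimes\HH'$. Put $\Omega_\pm={\bf J}_\pm^{-1}{\bf W}:\HH\to\HH_\pm$. These unitaries conjugate ${\bf P}$ to $|q|$.

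\begin{lemma}[the length operator at infinity]\label{lem:free}
One has:
\begin{enumerate}
\item[\rm(1)] If $\bar p(u)<0$, and both $v_t$ and $f_t(|q|)v_t$ escape along $u$, then $f_t({\bf P})v_t\approx f_t(|q|)v_t$.
\item[\rm(2)] For $v\in\HH$ and $\rho\ne0$,
$${\bf U}_{-\rho t}\,v\approx e^{-2\pi\ii\rho tq^2}\Omega_{\sgn\rho}\,v,\qquad e^{-2\pi\ii t{\bf P}}v\approx e^{-2\pi\ii tq}\Omega_+v.$$
\end{enumerate}
\end{lemma}

{\it Proof.} By Lem.\ref{lem:shift}(2), ${\bf W}\approx{\bf J}$ on every family escaping along a direction with $\bar p<0$. In (1) this gives
$${\bf W}f_t({\bf P})v_t\approx f_t(s){\bf J}v_t={\bf J}f_t(|q|)v_t\approx{\bf W}f_t(|q|)v_t.$$
In (2), each right-hand side is a standard family of the form $f_t(|q|)\Omega_\pm v$, and $\bar p(\alpha)=-1$. So applying ${\bf W}$ to it gives $f_t(s){\bf W}v$, up to $\approx$. \qed

\subsection{The simultaneous linearization of length operators}

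For each $\phi\in\Gamma$, fix a sequence of flips from $\phi T$ to $T$. Call $u$ \term{regular} for $\phi$ if the lamination $\phi u$ has a non-zero coordinate on every flipped edge. The coordinate of a flippable edge $k$ vanishes identically on $M$ only if $\varepsilon_{ek}=0$ for all $e$, and this happens only on the thrice-punctured sphere. So the regular points form an open dense cone. By Lem.\ref{lem:flip}, on the families escaping along a regular $u$, the operator $\pi(\phi)$ acts up to $\approx$ as a metaplectic operator whose linear part is the differential of $\phi$ at $u$.

\begin{lemma}[a generic cone]\label{lem:cone}
There exist $\phi_1,\dots,\phi_{2d}\in\Gamma$ and a non-empty open cone $O\subset M$ with the following properties. The points of $O$ are regular for every $\phi_j^{-1}$. On $O$ one has $\bar p\circ\phi_j^{-1}<0$, and the functions $|\bar q\circ\phi_j^{-1}|$ are the restrictions of a basis of $M_T^*$ and are positive.
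\end{lemma}

{\it Proof.} By (L2), there are curves $\beta_1,\dots,\beta_{2d}$ such that $u\mapsto(I(\beta_j,u))_j$ agrees with a linear isomorphism on some closed ball. By (L3), this map is a uniform limit, on that ball, of maps $u\mapsto(c_jI(\phi_j\alpha,u))_j$. By degree theory, the image of a close approximation has non-empty interior. Being piecewise linear, that approximation is a linear isomorphism near some point $u_0$. Its components are non-negative, so they are positive at $u_0$.

Replace $\phi_j$ by $\phi_jt_\alpha^{-m}$ with $m$ large. This does not change $\phi_j\alpha$, and by (L3) it makes $\bar p(\phi_j^{-1}u_0)<0$. Perturb $u_0$ to a point that is regular for all $\phi_j^{-1}$, and let $O$ be a small conical neighborhood of it. By eq.\eqref{eq:alpha}, $I(\phi_j\alpha,\cdot)=2|\bar q\circ\phi_j^{-1}|$ on $O$. \qed

\begin{proposition}[the linearization]\label{prop:lin}
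There exist $\psi_1,\dots,\psi_{2d}\in\Gamma$, affine operators $y_1,\dots,y_{2d}$, and a unitary
$${\bf N}=\Phi_b(z_m)^{-1}\cdots\Phi_b(z_1)^{-1},\qquad z_l=\gamma_lq+\zeta_l,\quad\gamma_l\in\R,\quad\zeta_l\text{ transverse},$$
with the following properties.
\begin{enumerate}
\item[\rm(1)] The forms $\bar y_j$ are a basis of $M_T^*$, and $\kappa_j:=\bar y_j(\alpha)>0$.
\item[\rm(2)] If $v_t,v_t'$ are standard families, $c_t$ are phases, and $f_t(y_j)v_t\approx c_tv'_t$, then $f_t({\bf P}_{\psi_j}){\bf N}^{-1}v_t\approx c_t{\bf N}^{-1}v'_t$.
\item[\rm(3)] If $\zeta_l$ is a scalar, then either $|\gamma_l|\le1$, or $S$ is the once-punctured torus, $|\gamma_l|=2$, and $\zeta_l$ is an odd multiple of $\lambda/2$.
\end{enumerate}
\end{proposition}

{\it Proof.} By (L3), choose $\psi\in\Gamma$ with $u:=\psi\alpha\in O$.

\underline{\it The curves $\phi_j\alpha$.} Let ${\bf Y}_j$ be the metaplectic operator that replaces $\pi(\phi_j)^{-1}$ on the families escaping along $u$. Put $y'_j=\pm{\bf Y}_j^{-1}q{\bf Y}_j$, with the sign that makes $\bar y'_j(u)>0$. By Lem.\ref{lem:cone}, the $\bar y'_j$ form a basis. Suppose $v_t$ and $f_t(y'_j)v_t$ both escape along $u$. Their images under ${\bf Y}_j$ escape along $\phi_j^{-1}u$, where $\bar p<0$ and $\pm\bar q>0$. So Lem.\ref{lem:free}(1) applies to these images, and gives
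\begin{equation}\label{eq:lin}
f_t({\bf P}_{\phi_j})v_t\approx f_t(y'_j)v_t .
\end{equation}

\underline{\it The passage from $\alpha$ to $u$.} We claim that $\pi(\psi)v_t\approx{\bf Y}{\bf N}v_t$ for all standard families, where ${\bf N}$ has the stated form and ${\bf Y}$ is metaplectic with $Y\alpha=u$. Argue by induction along the flips of $\pi(\psi)$. At each stage we have a family ${\bf Y}{\bf N}v_t$ that escapes along the lamination $u$, written in the current triangulation. If the next flip has $u_k\ne0$, absorb it into ${\bf Y}$ by Lem.\ref{lem:flip}. If $u_k=0$, write
$$\Phi_b(\xi_k)^{-1}{\bf K}'{\bf Y}{\bf N}={\bf K}'{\bf Y}\cdot\Phi_b(z)^{-1}{\bf N},\qquad z=({\bf K}'{\bf Y})^{-1}\xi_k({\bf K}'{\bf Y}).$$
The linear part of ${\bf K}'$ agrees with eq.\eqref{eq:trop} at $u$, and $\bar z(\alpha)=u_k=0$. By eq.\eqref{eq:alpha}, $z$ commutes with $q$. So $z$ has the required form, and $\Phi_b(z)^{-1}{\bf N}v_t$ is again standard. This proves the claim.

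Put $\psi_j=\psi^{-1}\phi_j$ and $y_j={\bf Y}^{-1}y_j'{\bf Y}$. Then (1) holds. In the situation of (2), both ${\bf Y}v_t$ and $f_t(y_j'){\bf Y}v_t\approx c_t{\bf Y}v_t'$ escape along $u$. So eq.\eqref{eq:lin} and the claim give
$$f_t({\bf P}_{\phi_j})\pi(\psi){\bf N}^{-1}v_t\approx c_t\,\pi(\psi){\bf N}^{-1}v'_t,$$
which is (2).

\underline{\it The scalar factors.} Suppose $\zeta_l$ is a scalar, and consider the triangulation in which $z_l$ arose, with flipped edge $k$. Taking brackets with its coordinates gives $\varepsilon_{ke}=-\gamma_lu_e$ for all $e$. The vector $(u_e)$ is integral and non-zero, and $|\varepsilon_{ke}|\le2$. So if $|\gamma_l|>1$, then $|\gamma_l|=2$ and all non-zero $\varepsilon_{ke}$ are $\pm2$. Since $\sum_e\varepsilon_{ke}=0$, both signs occur. Hence both pairs of opposite sides of the quadrilateral around $k$ are glued, and $S$ is the once-punctured torus.

On that surface all $a_{ef}$ are even. So the metaplectic operators above act on integer combinations of the three coordinates, preserving the parity of the sum of the coefficients. Thus the scalar $\zeta_l=z_l\mp(\xi_1+\xi_2)$ is an odd multiple of $\xi_1+\xi_2+\xi_3=\lambda/2$. \qed

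\section{The group generated by the twist flows}

Let $\GG\subset{\rm U}(\HH)$ be the closure, in the strong topology, of the group generated by the scalars and the twist flows. It is normalized by $\pi(\Gamma)$. The following is part (3) of Thm.\ref{thm:main}.

\begin{theorem}[the closure of the twist flows]\label{thm:G}
The group $\GG$ acts irreducibly on $\HH$. If the data are not exceptional, then $\GG={\rm U}(\HH)$.
\end{theorem}

The proof occupies the next three subsections. Put $\Xi_\pm={\bf N}\Omega_\pm:\HH\to\HH_\pm$. These unitaries conjugate ${\bf P}$ to $|q|$. Let $\GG_+=\Xi_+\GG\,\Xi_+^{-1}$. It acts on $\HH_+=L^2(\R_{>0};\HH')$ and contains $e^{\ii cq^2}$ for all $c\in\R$.

\subsection{The dilations and the irreducibility}

By eq.\eqref{eq:alpha}, there are $c_j\in\R$ and transverse operators $\theta_j$ with
$$-y_j/\kappa_j=p+c_jq+\theta_j={\bf V}_j^{-1}p\,{\bf V}_j,\qquad{\bf V}_j=e^{\pi\ii c_jq^2+2\pi\ii q\theta_j}.$$
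For $\rho\ne0$, let $(\delta_\rho v)(q)=|\rho|^{1/2}v(\rho q)$, and put
$${\bf B}_{j,\rho}={\bf V}_j^{-1}\delta_\rho{\bf V}_j=e^{\pi\ii c_j(\rho^2-1)q^2}e^{2\pi\ii(\rho-1)q\theta_j}\,\delta_\rho .$$

\begin{lemma}[the dilations]\label{lem:dil}
For all $j$ and $\rho\ne0$, the operator $\Xi_{\sgn\rho}^{-1}\,{\bf B}_{j,\rho}\,\Xi_+$ belongs to $\GG$.
\end{lemma}

{\it Proof.} Put $\epsilon=(\rho^{-1}-1)/4t$. Then
$$e^{2\pi\ii\epsilon p^2}e^{-2\pi\ii tq^2}\doteq e^{-2\pi\ii\rho tq^2}\,\delta_\rho\,e^{2\pi\ii\rho\epsilon p^2},$$
because both sides have the linear part $(q,p)\mapsto(q/\rho-2\epsilon p,\ p-2tq)$ and introduce no constants. Conjugate by ${\bf V}_j$, which commutes with $q$, and note that $\epsilon\to0$. For $v\in\HH$ and suitable phases $c_t$ independent of $v$, we get
$$e^{2\pi\ii\epsilon y_j^2/\kappa_j^2}\,e^{-2\pi\ii tq^2}\Xi_+v\approx c_t\,e^{-2\pi\ii\rho tq^2}{\bf B}_{j,\rho}\Xi_+v.$$
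Since ${\bf B}_{j,\rho}\HH_+=\HH_{\sgn\rho}$, the two families involved are standard. Prop.\ref{prop:lin}(2) and Lem.\ref{lem:free}(2) now give
$${\bf U}^{\psi_j}_{\epsilon/\kappa_j^2}\,{\bf U}_{-t}\,v\approx c_t\,{\bf U}_{-\rho t}\,\Xi_{\sgn\rho}^{-1}{\bf B}_{j,\rho}\Xi_+v .$$
So the operator in question is the strong limit of $\bar c_t\,{\bf U}_{\rho t}{\bf U}^{\psi_j}_{\epsilon/\kappa_j^2}{\bf U}_{-t}\in\GG$. \qed

\medskip
In particular ${\bf B}_{j,\rho}\in\GG_+$ for $\rho>0$. The operators $e^{\ii cq^2}e^{2\pi\ii q\theta}$, with $c\in\R$ and $\theta$ transverse, form a group in which the $\theta$'s add. The operator ${\bf B}_{j,\rho}{\bf B}_{1,\rho}^{-1}$ is of this form, with $\theta=(\rho-1)(\theta_j-\theta_1)$. Hence
\begin{equation}\label{eq:weyl}
e^{2\pi\ii q\theta}\in\GG_+\quad\text{for all }\theta\in\mathfrak t:={\rm span}_\R\{\theta_j-\theta_1\}.
\end{equation}
The forms $\bar y_j/\kappa_j$ are a basis and take the value $1$ at $\alpha$, so their differences span the annihilator of $\alpha$. Therefore every transverse operator differs from an element of $\mathfrak t$ by a scalar.

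Let $A$ be a bounded operator commuting with $\GG_+$. It commutes with the functions of $q$, so it is a measurable family $A(q)$ of operators on $\HH'$. By eq.\eqref{eq:weyl}, applied to a countable dense subset of $\mathfrak t$, the operator $A(q)$ is a scalar for almost every $q$. Since $A$ commutes with all ${\bf B}_{1,\rho}$, $\rho>0$, this scalar function is constant. This proves the first assertion of Thm.\ref{thm:G}.

\subsection{The scattering operator}

\begin{proposition}[the functions of the length]\label{prop:functions}
If the data are not exceptional, then $e^{\ii f({\bf P}_\phi)}\in\GG$ for every real Borel function $f$ and every $\phi\in\Gamma$.
\end{proposition}

{\it Proof.} It suffices to show $e^{\ii f(q)}\in\GG_+$. We write $s>0$ for the variable $q$ on $\HH_+$, and ${\bf N}(q)$ for the action of ${\bf N}$ on $\HH'$ at the point $q$.

\underline{\it Step 1: a scalar function in $\GG_+$.} Apply Lem.\ref{lem:dil} with $\rho=-1$. Since ${\bf B}_{1,-1}=\delta_{-1}e^{4\pi\ii q\theta_1}$ and $\Xi_+\Xi_-^{-1}={\bf N}{\bf J}_+^{-1}{\bf J}_-{\bf N}^{-1}$, the group $\GG_+$ contains the multiplication by
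$${\bf S}(s)=\frac{\sigma(-s)}{\sigma(s)}\,{\bf N}(s){\bf N}(-s)^{-1}e^{4\pi\ii s\theta_1}=\Sigma(s)\,{\bf N}_1(s){\bf N}_1(-s)^{-1}e^{4\pi\ii s\theta_1}.$$
Here ${\bf N}_1$ consists of the factors of ${\bf N}$ with non-scalar $\zeta_l$, and
$$\Sigma(s)=\frac{\sigma(-s)}{\sigma(s)}\prod_{\zeta_l\text{ scalar}}\frac{\Phi_b(\zeta_l-\gamma_ls)}{\Phi_b(\zeta_l+\gamma_ls)}.$$

We remove ${\bf N}_1$ by a large translation; if $d=1$ there is nothing to remove. Fix $s>0$, $v'\in\HH'$ and $\theta\in\mathfrak t$. As $\tau\to\infty$, the family $e^{4\pi\ii s\theta_1}e^{2\pi\ii\tau s\theta}v'$ escapes, in the sense of the transverse operators, along a direction that depends only on $\theta$. Apply the factors $\Phi_b(\zeta_l-\gamma_ls)$ of ${\bf N}_1(-s)^{-1}$ one at a time. By Lem.\ref{lem:flip}, each acts as $L_l(-s)$, where
$$L_l(s)=1\quad\text{or}\quad L_l(s)=\Phi_b(0)^2e^{\pi\ii(\zeta_l+\gamma_ls)^2},$$
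provided that $\bar\zeta_l$ is non-zero on the current direction. Each step changes the direction by a piecewise linear homeomorphism that does not depend on $s$ and preserves $\bar\zeta_l$. So a generic $\theta$ satisfies all these provisos, with the same choices of $L_l$ for all $s$. The factors of ${\bf N}_1(s)$ then retrace the same directions in reverse, and act as $L_l(s)^{-1}$.

For transverse $\theta'$ one has
$$e^{-\pi\ii(\zeta+\gamma s)^2}e^{2\pi\ii s\theta'}e^{\pi\ii(\zeta-\gamma s)^2}=e^{-2\pi\ii\gamma s\zeta}\big(e^{-\pi\ii\zeta^2}e^{2\pi\ii s\theta'}e^{\pi\ii\zeta^2}\big)e^{-2\pi\ii\gamma s\zeta},$$
which is again of the form $e^{\ii cs^2}e^{2\pi\ii s\theta''}$. By induction, the nested product of the $L_l(s)^{-1}$ and the $L_l(-s)$ has this form too. Hence there are real numbers $c_\tau$ and a transverse $\theta''$ such that
$$e^{-\ii c_\tau s^2}e^{-2\pi\ii\tau s\theta}\,{\bf S}(s)\,e^{2\pi\ii\tau s\theta}\longrightarrow\Sigma(s)e^{2\pi\ii s\theta''}$$
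strongly for every $s>0$. By dominated convergence, the limit belongs to $\GG_+$. Using eq.\eqref{eq:weyl} to cancel the non-scalar part of $\theta''$, we get $\Sigma(s)e^{\ii as}\in\GG_+$ for some $a\in\R$.

\underline{\it Step 2: this function has a complex zero.} The function $\sigma(-s)/\sigma(s)=-G(-2s)/G(2s)$ is meromorphic. It vanishes at $s=-\ii b/2$, because $G$ has a pole at $-\ii b$ and is finite at $\ii b$. The zeros and poles of $\Phi_b$ are purely imaginary, of modulus at least $Q/2$. So the other factors of $\Sigma$ are finite at $s=-\ii b/2$ whenever $|\gamma_l|\,b<Q$ or $\zeta_l\ne0$. For non-exceptional data this holds by Prop.\ref{prop:lin}(3), since $b\le1$. Thus $\Sigma(-\ii b/2)=0$.

We have $\Sigma(0)=1$ and $\Sigma(s)\Sigma(-s)=1$. So $\Sigma(s)e^{\ii as}=e^{\ii\varphi(s)}$ on $\R$, with $\varphi$ real analytic and odd. Because of the zero, $\varphi$ is not linear. By eqs.\eqref{eq:Phi} and \eqref{eq:sigma} and the Cauchy estimates, $\varphi'(s)=a_1s+a_0+O(e^{-cs})$ as $s\to+\infty$.

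\underline{\it Step 3: all functions.} Let $\mathfrak f$ be the set of real Borel functions $f$ on $\R_{>0}$ with $e^{\ii\tau f}\in\GG_+$ for all $\tau\in\R$. It is a vector space, is closed under almost everywhere limits, and contains $s^2$. Conjugation by ${\bf B}_{1,\rho}$ sends the multiplication by $f(s)$ to that by $f(\rho s)$. So $\mathfrak f$ is invariant under dilations. Also $s\varphi'(s)\in\mathfrak f$, because
$$\big(e^{\ii\varphi((1+\tau/m)s)}e^{-\ii\varphi(s)}\big)^m\longrightarrow e^{\ii\tau s\varphi'(s)}\qquad(m\to\infty).$$
Therefore $\mathfrak f$ contains
$$h(s)=s\varphi'(2s)-s\varphi'(s)-a_1s^2 .$$
This function is $O(s^2)$ at $0$ and decays exponentially at $+\infty$. It is not zero. Otherwise its analytic continuation to $\R$ would vanish, so its odd part would give $\varphi'(2s)=\varphi'(s)$, and $\varphi$ would be linear.

Thus $h(e^x)$ is non-zero and decays exponentially as $x\to\pm\infty$. Its Fourier transform is analytic, hence non-zero almost everywhere. By Wiener's $L^2$ theorem, the dilates of $h$ span a dense subspace of the real space $L^2(\R_{>0},ds/s)$. Taking almost everywhere limits, we see that $\mathfrak f$ contains this space, and then every real Borel function. \qed

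\subsection{The density in the unitary group}

Assume that the data are not exceptional. Put ${\bf Z}_t={\bf N}e^{2\pi\ii tq}$. Fix a metric inducing the strong topology on ${\rm U}(\HH)$, and let
$$\GG_\infty=\{V\in{\rm U}(\HH):\ {\rm dist}(V,\ {\bf Z}_t\GG{\bf Z}_t^{-1})\to0\text{ as }t\to\infty\}.$$
This is a closed subgroup. Let $f$ be a real Borel function, and put $f_t(x)=e^{\ii f(x-t\kappa_j)}$. Then $f_t(y_j)e^{-2\pi\ii tq}v=e^{-2\pi\ii tq}e^{\ii f(y_j)}v$. So Prop.\ref{prop:lin}(2) gives ${\bf Z}_tf_t({\bf P}_{\psi_j}){\bf Z}_t^{-1}\to e^{\ii f(y_j)}$. By Prop.\ref{prop:functions}, $e^{\ii f(y_j)}\in\GG_\infty$. Likewise, Lem.\ref{lem:free}(1) gives ${\bf Z}_t{\bf U}_\tau{\bf Z}_t^{-1}\to e^{2\pi\ii\tau q^2}$, so this operator lies in $\GG_\infty$.

\begin{lemma}[the group at infinity]\label{lem:infty}
$\GG_\infty={\rm U}(\HH)$.
\end{lemma}

{\it Proof.} Let $\mathfrak g$ be the set of bounded self-adjoint $A$ with $e^{\ii\tau A}\in\GG_\infty$ for all $\tau\in\R$. By the Lie product formulas, $\mathfrak g$ is a real vector space closed under $\ii[\cdot,\cdot]$. It is also closed under strong limits of bounded sequences, and under conjugation by $\GG_\infty$.

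Let $\mathcal Y$ be the set of affine $y$ with $e^{2\pi\ii y}\in\mathfrak g+\ii\mathfrak g$. It is closed, and stable under adding constants. It contains the lines $\R y_j$. Conjugating by $e^{2\pi\ii\tau q^2}$, we see that it contains the lines $\R(y_j+\tau q)$, and hence their limit $\R q$. Now
$$[e^{2\pi\ii y},e^{2\pi\ii y'}]=-2\ii\sin(\pi\{y,y'\})\,e^{2\pi\ii(y+y')}.$$
So $y+y'\in\mathcal Y$ whenever $y,y'\in\mathcal Y$ and $\{y,y'\}\notin\mathbb Z$. Since $\{q,y_j\}\ne0$ for each $j$, we can add the terms of $\tau_0q+\sum_j\tau_jy_j$ one at a time when the $\tau$'s are generic. As $\mathcal Y$ is closed, it contains all affine operators.

Thus $\mathfrak g$ contains the self-adjoint part of the $*$-algebra spanned by the Weyl operators. This algebra is irreducible. By Kaplansky's density theorem, $\mathfrak g$ contains every bounded self-adjoint operator. \qed

\medskip
Now let $V\in{\rm U}(\HH)$. Extend $\Xi_+V\Xi_+^{-1}$ by the identity on $\HH_-$ to a unitary $\widetilde V$ of $\HH$. By Lem.\ref{lem:infty}, there are $V_t\in\GG$ with ${\bf Z}_tV_t{\bf Z}_t^{-1}\to\widetilde V$. By Lem.\ref{lem:free}(2), ${\bf Z}_te^{-2\pi\ii t{\bf P}}\to\Xi_+$ strongly. Hence, for every $v\in\HH$,
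$$\|V_te^{-2\pi\ii t{\bf P}}v-e^{-2\pi\ii t{\bf P}}Vv\|\longrightarrow\|\widetilde V\Xi_+v-\Xi_+Vv\|=0.$$
So $V$ is the strong limit of $e^{2\pi\ii t{\bf P}}V_te^{-2\pi\ii t{\bf P}}$, which lies in $\GG$ by Prop.\ref{prop:functions}. This finishes the proof of Thm.\ref{thm:G}. \qed

\subsection{A proof of the irreducibility and the Zariski density}

It remains to prove parts (1) and (2) of Thm.\ref{thm:main}. For $k\ge1$, let $\mathcal I_k$ be the space of the functions $F$ on ${\rm U}(\HH)$ that vanish on $\pi(\Lambda)$ and are homogeneous polynomials of degree $k$ in finitely many coefficients $V\mapsto\langle Vv,w\rangle$ with $v,w\in\An$. By homogeneity, the phases in $\pi$ do not matter.

Let $F\in\mathcal I_k$, $\phi\in\Gamma$ and $\phi'\in\Lambda$. The function $t\mapsto F({\bf U}^\phi_t\pi(\phi'))$ belongs to $\mathscr C$. It vanishes on $N\mathbb Z$ if $t_{\phi\alpha}^N\in\Lambda$. By Lem.\ref{lem:carlson}, it vanishes for all real $t$. Since the twist flows preserve $\An$, the function $V\mapsto F({\bf U}_t^\phi V)$ again belongs to $\mathcal I_k$. By induction, $F$ vanishes on all products of twist flows. By continuity, \emph{every $F\in\mathcal I_k$ vanishes on $\GG$.}

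Take $k=1$. By Thm.\ref{thm:G} and the bicommutant theorem, the span of $\GG$ is weakly dense in the algebra of all bounded operators. So a linear form on ${\rm End}(E)$ that vanishes at all $\pi_E(\phi)$, $\phi\in\Lambda$, is zero. This is the first claim of (1).

It follows that, for non-zero $v,w\in\An$, some $\langle\pi(\phi)v,w\rangle$ with $\phi\in\Lambda$ is non-zero. This is the second claim. Next let $A$ commute with $\Lambda$ and have an adjoint $A^\dagger$, and let $E$ contain $v$, $Av$, $w$ and $A^\dagger w$, with $w\ne0$. The identity $\langle BAv,w\rangle=\langle Bv,A^\dagger w\rangle$ holds for $B=\pi_E(\phi)$, hence for all $B\in{\rm End}(E)$. Taking the $B$ that kill $v$ shows that $Av\in\mathbb Cv$. As $v$ is arbitrary, $A$ is a scalar.

For (2), we have $\GG={\rm U}(\HH)$. So a homogeneous polynomial vanishing at all $\pi_E(\phi)$ vanishes on ${\rm U}(E)$, which is Zariski dense in ${\rm End}(E)$. Hence it is zero. Finally, let $v,w$ be non-zero vectors in a Schur functor $S^\mu\An\subset\An^{\otimes k}$. They lie in $S^\mu E$ for some $E$, and $S^\mu E$ is irreducible under ${\rm GL}(E)$. So the polynomial $B\mapsto\langle B^{\otimes k}v,w\rangle$ is non-zero, and it is non-zero at some $\pi_E(\phi)$. \qed

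\section{The conclusion and beyond}

\subsection{The analytic vectors via the length operators}

We defined $\An$ by the shear coordinates. It can also be described by the geodesic lengths alone. In particular, Thm.\ref{thm:main} applies to the common domain of the self-adjoint traces $2\cosh(2\pi b{\bf P}_\phi)$, and to each invariant subspace of it.

\begin{proposition}\label{prop:lengths}
A vector $v\in\HH$ is analytic if and only if, for each $\phi\in\Gamma$, it lies in the domain of $e^{\epsilon{\bf P}_\phi}$ for some $\epsilon>0$.
\end{proposition}

{\it Proof.} The condition is necessary by Lem.\ref{lem:shift}(1). For the converse, let $\chi$ be the standard Gaussian of a Schr\"odinger model, and put $\chi_u={\bf E}_u\chi$. Recall that $v=\int\langle v,\chi_u\rangle\chi_u\,du$ for a suitably normalized Lebesgue measure. Moreover, eq.\eqref{eq:tube} is equivalent to the exponential decay of $\langle v,\chi_u\rangle$, with uniform control of the constants \cite{GZ}. Below, $c>0$ denotes small constants.

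First, for a flip, with $u$ written in the respective coordinates on the two sides, eqs.\eqref{eq:Phi} and \eqref{eq:trop} give ${\bf E}_u^{-1}{\bf K}{\bf E}_u\doteq F_{u_k}(\xi_k){\bf K}'$. Here
$$F_t(x)=\Phi_b(x+t)^{-1}\quad(t\le0),\qquad F_t(x)=e^{-\pi\ii x^2}\Phi_b(-x-t)\quad(t>0).$$
By eq.\eqref{eq:Phibound}, the vectors $F_t(\xi_k){\bf K}'\chi$ satisfy eq.\eqref{eq:tube} uniformly in $t$. So $|\langle{\bf K}\chi_u,\chi_{u'}\rangle|\le Ce^{-c|u'-u|}$. The coordinate changes are bi-Lipschitz, so composing these kernels gives
$$|\langle\pi(\phi)^{-1}\chi_u,\chi_{u'}\rangle|\le Ce^{-c|u'-\phi^{-1}u|}.$$

Second, in the model $L^2(\R)\otimes\HH'$, the first factor of $\chi_u$ is proportional to $e^{2\pi\ii p_0q-\pi(q-q_0)^2}$, where $q_0=\bar q(u)$ and $p_0=\bar p(u)$. Put $\ell=\max(|q_0|,p_0)=\frac12I(\alpha,u)$. Apply eq.\eqref{eq:kernel} to the integral of Prop.\ref{prop:W} if $p_0\ge|q_0|/2$, and to eq.\eqref{eq:shift} otherwise. In both cases
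$$\|{\bf W}\chi_u(s)\|_{\HH'}\le Ce^{-\pi\eta(\ell-2s)}\qquad(s>0).$$
Splitting at $s=\ell/4$ gives $\|e^{-\epsilon{\bf P}}\chi_u\|\le Ce^{-cI(\alpha,u)}$.

Since $I(\alpha,\cdot)$ is Lipschitz, the two estimates give
$$|\langle v,\chi_u\rangle|\le\|e^{\epsilon{\bf P}_\phi}v\|\,\|e^{-\epsilon{\bf P}}\pi(\phi)^{-1}\chi_u\|\le Ce^{-cI(\phi\alpha,u)}.$$
By (L2), (L3) and the compactness of the unit sphere of $M$, the maximum of finitely many functions $I(\phi\alpha,u)$ is at least $c|u|$. So $v$ is analytic. \qed

\subsection{The remaining questions}

We have not decided the density for the exceptional data, and we expect the exception to be genuine. In the dictionary with Liouville theory \cite{Te}, these data give the torus blocks of central charge $25$ and external weight $1$. Those blocks transform by the odd part of the Shale--Weil representation, for which the twist flows would generate only a metaplectic group.

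Two further problems seem natural. The first is whether the representations on $\An$ determine $\hbar^{\pm1}$ and the numbers $|\lambda_o|$. The second is whether Thm.\ref{thm:main} extends to higher Teichm\"uller spaces. There a Dehn twist is still the exponential of a positive operator, which is the key input of Lem.\ref{lem:carlson}. One would need an analog of Lem.\ref{lem:shift} for the $q$-deformed Toda chain.

\begin{thebibliography}{BGKRX}
\bibitem[BGKRX]{BGKRX} G. Baverez, C. Guillarmou, A. Kupiainen, R. Rhodes and Y. Xie, {\it Virasoro conformal blocks and modular functor from Liouville CFT}, arXiv:2610.03540.
\bibitem[BL]{BL} F. Bonahon and X. Liu, {\it Representations of the quantum Teichm\"uller space and invariants of surface diffeomorphisms}, Geom. Topol. {\bf 11} (2007).
\bibitem[CF]{CF} L. Chekhov and V. Fock, {\it A quantum Teichm\"uller space}, Theoret. and Math. Phys. {\bf 120} (1999).
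\bibitem[CP]{CP} L. Chekhov and R. Penner, {\it On quantizing Teichm\"uller and Thurston theories}, arXiv:math/0403247.
\bibitem[DGS]{DGS} R. Detcherry, P. Godfard and R. Santharoubane, {\it On the density and surjectivity of $SO(3)$-Witten--Reshetikhin--Turaev quantum representations}, arXiv:2607.09633.
\bibitem[FLP]{FLP} A. Fathi, F. Laudenbach and V. Po\'enaru, {\it Travaux de Thurston sur les surfaces}, Ast\'erisque {\bf 66--67} (1979).
\bibitem[FG07]{FG07} V. Fock and A. Goncharov, {\it Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory I, EMS, 2007.
\bibitem[FG09]{FG09} V. Fock and A. Goncharov, {\it The quantum dilogarithm and representations of quantum cluster varieties}, Invent. Math. {\bf 175} (2009).
\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, {\it Cluster algebras and triangulated surfaces I}, Acta Math. {\bf 201} (2008).
\bibitem[FLW]{FLW} M. Freedman, M. Larsen and Z. Wang, {\it The two-eigenvalue problem and density of Jones representation of braid groups}, Comm. Math. Phys. {\bf 228} (2002).
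\bibitem[Go]{Go} W. Goldman, {\it Ergodic theory on moduli spaces}, Ann. of Math. {\bf 146} (1997).
\bibitem[GZ]{GZ} K. Gr\"ochenig and G. Zimmermann, {\it Spaces of test functions via the STFT}, J. Funct. Spaces Appl. {\bf 2} (2004).
\bibitem[Ka98]{Ka98} R. Kashaev, {\it Quantization of Teichm\"uller spaces and the quantum dilogarithm}, Lett. Math. Phys. {\bf 43} (1998).
\bibitem[Ka00]{Ka00} R. Kashaev, {\it On the spectrum of Dehn twists in quantum Teichm\"uller theory}, arXiv:math/0008148.
\bibitem[Ka01]{Ka01} R. Kashaev, {\it The quantum dilogarithm and Dehn twists in quantum Teichm\"uller theory}, in Integrable structures of exactly solvable two-dimensional models of quantum field theory, Kluwer, 2001.
\bibitem[Kim]{Kim} H. K. Kim, {\it Irreducible self-adjoint representations of quantum Teichm\"uller space and the phase constants}, arXiv:2001.06802.
\bibitem[LW]{LW} M. Larsen and Z. Wang, {\it Density of the $SO(3)$ TQFT representation of mapping class groups}, Comm. Math. Phys. {\bf 260} (2005).
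\bibitem[LB]{LB} S. Lloyd and S. Braunstein, {\it Quantum computation over continuous variables}, Phys. Rev. Lett. {\bf 82} (1999).
\bibitem[PH]{PH} R. Penner and J. Harer, {\it Combinatorics of train tracks}, Princeton University Press, 1992.
\bibitem[Ro]{Ro} J. Roberts, {\it Irreducibility of some quantum representations of mapping class groups}, J. Knot Theory Ramifications {\bf 10} (2001).
\bibitem[SS]{SS} G. Schrader and A. Shapiro, {\it The algebraic modular functor conjecture in type $A_n$ quantum Teichm\"uller theory}, arXiv:2509.03820.
\bibitem[TF]{TF} L. Takhtajan and L. Faddeev, {\it On the spectral theory of one functional-difference operator from conformal field theory}, Izv. Math. {\bf 79} (2015), arXiv:1408.0307.
\bibitem[Te]{Te} J. Teschner, {\it An analog of a modular functor from quantized Teichm\"uller theory}, arXiv:math/0510174.
\end{thebibliography}

\end{document}
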